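\documentclass[11pt]{article}
\usepackage{times,amsmath,amsthm,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title{Short proofs on induced subdivisions of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bang-Jensen, Havet and Trotignon proved that detecting an induced
subdivision of a fixed oriented graph $D$ in a digraph takes polynomial
time when every component of $D$ is a spider, and is NP-complete
otherwise. We prove this dichotomy by one short reduction with no case
analysis. We also simplify their results on detecting subdivided
tournaments in oriented graphs, and extend these to all tournaments.
\end{abstract}

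\section{Introduction}

How hard it is to detect an induced subdivision of a fixed graph depends
on that graph in a way that is still poorly understood. The problem is
polynomial-time solvable for $K_{2,3}$~\cite{CS}, while it is NP-complete
for $K_5$~\cite{LLMT} and even for some graph of maximum degree
three~\cite{ABPT}. Bang-Jensen, Havet and Trotignon~\cite{BHT} studied the
directed version and settled it for a large class of digraphs. The purpose
of this paper is to give simpler proofs of their principal results.

Our digraphs are finite, without loops or parallel arcs. An \emph{oriented
graph} is a digraph in which no two vertices are joined in both directions,
that is, by a \emph{$2$-cycle}. A \emph{$D$-subdivision} arises from a
digraph $D$ when its arcs are replaced by internally disjoint directed
paths with the same ends and directions. The vertices that come from $D$
are its \emph{branch vertices}. Each fixed $D$ gives the following problem.

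\medskip
\noindent{\sc Problem} $\Pi_D$\\
\underline{Input}: A digraph $G$, possibly with $2$-cycles.\\
\underline{Question}: Is some induced subdigraph of $G$ a $D$-subdivision?
\medskip

Call a vertex a \emph{node} if it has at least two in-neighbours or at
least two out-neighbours, and call an oriented tree with at most one node a
\emph{spider}. The main classification theorem of~\cite{BHT} (Corollary~13
there; we use the numbering of the arXiv version) concerns all oriented
graphs $D$. It says that $\Pi_D$ is polynomial-time solvable if every
component of $D$ is a spider, and NP-complete otherwise.

The only earlier proof we know is the original one. It encodes 3-SAT as an
induced path problem, with chains of variable and clause gadgets in the
manner of Bienstock~\cite{Bie}. It then deals separately with directed
cycles (Theorem~11) and with oriented graphs having a branch between nodes
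(Theorem~12), and it needs a further reduction to pass from a component to
the whole digraph (Proposition~6).

We prove the easy half of the dichotomy in Section~\ref{sec:easy}, in the
same way as~\cite{BHT}, and the hard half in Section~\ref{sec:digraphs}.
Our instance is built so that all its induced subdigraphs without
$2$-cycles embed in \emph{one and the same} subdivision of $D$. It then
suffices to compare two nested subdivisions of $D$, which a short count
does for every $D$ at once, connected or not. The variable gadgets, the
analysis of induced paths, the two cases and the reduction to components
all disappear. We keep from~\cite{BHT} the ideas of substituting a gadget
for one arc and of forbidding pairs of vertices by $2$-cycles, and our
count is a relative of their count of central branches. The layered
encoding of a formula is the classical one for paths avoiding forbidden
pairs~\cite{GMO}, itself close to Karp's reduction to
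{\sc Clique}~\cite{Karp}.

Without $2$-cycles in the input, hardness is more difficult to obtain.

\medskip
\noindent{\sc Problem} $\Pi'_D$\\
\underline{Input}: A digraph $G$ without $2$-cycles.\\
\underline{Question}: Is some induced subdigraph of $G$ a $D$-subdivision?
\medskip

Let $TT_k$ be the transitive tournament of order $k$. In~\cite{BHT},
$\Pi'_{TT_3}$ is solved in time $O(n^3)$, where $n=|V(G)|$, by analysing a
modified breadth-first search (Theorem~17). In Section~\ref{sec:poly} we
reach the same bound by listing induced paths until the pigeonhole
principle applies.

For larger tournaments, NP-completeness is proved in~\cite{BHT} for $TT_k$
with $k\ge4$ (Theorem~25), under a condition on vertices of large in- or
out-degree (Theorem~26), and for the strong tournament of order~$4$
(Theorem~28). The last of these has the longest proof in that paper, with
its own gadgets, a lemma on switches and seven claims. In
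Section~\ref{sec:tour} we give one reduction that works for every
tournament of order at least~$4$. This includes the regular tournament of
order~$5$, to which none of the three theorems applies.

Sections~\ref{sec:poly} and~\ref{sec:tour} are not needed for the main
dichotomy. Section~\ref{sec:remarks} discusses what our methods leave open.

\section{The easy polynomial-time case}\label{sec:easy}

\begin{proposition}[\cite{BHT}]\label{easy}
When every component of $D$ is a spider, $\Pi_D$ can be solved in
polynomial time.
\end{proposition}

\begin{proof}
A spider is a union of directed paths, its legs, that share one end and are
otherwise disjoint. Subdividing arcs only lengthens the legs, and cutting
each leg back to its former length leaves an induced copy of the spider.
So every $D$-subdivision has an induced copy of $D$, and it is enough to
look for such a copy on each set of $|V(D)|$ vertices of the input.
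\end{proof}

\section{NP-completeness for digraphs}\label{sec:digraphs}

Both $\Pi_D$ and $\Pi'_D$ belong to NP, with the branch vertices and the
paths as a certificate. The only outside result we use is the
NP-completeness of 3-SAT~\cite{Karp}, in the following form: given clauses
$C_1,\dots,C_m$ ($m\ge1$) of three literals each, can one choose a literal
in every clause so that no two chosen literals are opposite?

A \emph{link} of an oriented graph $F$ is a subdigraph of $F$ that is a
cycle, or a path whose ends are two distinct nodes of $F$. The cycle or
path need not be directed, and it may pass through any number of nodes.
By definition, $F$ has no link if and only if all its components are
spiders.

\begin{lemma}\label{links}
Let $S$ and $S^*$ be subdivisions of the same oriented graph $D$. If $S$ is
a subdigraph of $S^*$, then $S$ contains every link of $S^*$.
\end{lemma}

\begin{proof}
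Subdividing an arc does not change the set of nodes, and so it does not
change the number of links. Hence $S$ and $S^*$ both have as many links as
$D$. Every node of $S$ is a node of $S^*$, so every link of $S$ is a link
of $S^*$. The two finite sets of links are therefore equal.
\end{proof}

\begin{theorem}\label{main}
For an oriented graph $D$, the problem $\Pi_D$ is polynomial-time solvable
if every component of $D$ is a spider, and NP-complete otherwise.
\end{theorem}

\begin{proof}
By Proposition~\ref{easy} we may assume that $D$ has a link. Fix an arc
$ab$ of this link, and let $\mathcal I$ be an instance of 3-SAT with
clauses $C_1,\dots,C_m$.

For $1\le j\le m$, take a set $L_j$ of three new vertices, labelled by the
literals of $C_j$. Put $L_0=\{a\}$ and $L_{m+1}=\{b\}$. Two distinct new
vertices \emph{conflict} if they lie in the same $L_j$ or have opposite
labels. Build $G$ from $D$, in polynomial time, as follows:
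\begin{itemize}
\item delete the arc $ab$;
\item add all arcs from $L_j$ to $L_{j+1}$, for $0\le j\le m$;
\item join any two conflicting vertices in both directions.
\end{itemize}
Let $S^*$ be the $D$-subdivision in which $ab$ is replaced by a directed
path $az_1\dots z_mb$ and no other arc is subdivided. The construction
gives the following at once.
\begin{itemize}
\item[$(*)$] Let $X$ be a conflict-free set of new vertices. The map that
fixes $V(D)$ and sends the vertex of $X\cap L_j$, if any, to $z_j$ is an
isomorphism from the subdigraph of $G$ induced by $V(D)\cup X$ onto an
induced subdigraph of $S^*$.
\end{itemize}

If $\mathcal I$ is satisfiable, then some conflict-free set $X$ meets all
of $L_1,\dots,L_m$. By $(*)$, the set $V(D)\cup X$ induces a copy of $S^*$,
which is a $D$-subdivision.

Conversely, let $S$ be an induced $D$-subdivision in $G$, and let $X$ be
the set of new vertices in $S$. Since $D$ has no $2$-cycle, neither has
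$S$, so $X$ is conflict-free. The map in $(*)$ thus sends $S$ to a
$D$-subdivision inside $S^*$. The vertices $z_1,\dots,z_m$ lie on a link of
$S^*$, so by Lemma~\ref{links} they all belong to the image of $S$. Hence
$X$ meets all of $L_1,\dots,L_m$, and $\mathcal I$ is satisfiable.
\end{proof}

\section{A polynomial-time algorithm for cherries in oriented graphs}
\label{sec:poly}

As in~\cite{BHT}, a \emph{cherry rooted at $s$} consists of a directed
$(s,u)$-path $W$, possibly of length zero, and two distinct internally
disjoint directed $(u,v)$-paths that meet $W$ only in $u$. The cherries
with $s=u$ are the $TT_3$-subdivisions. So $\Pi'_{TT_3}$ amounts to asking
for an induced cherry with an arbitrary root.

Two directed paths starting at $s$ \emph{diverge} if neither is an initial
segment of the other.

\begin{lemma}\label{diverge}
An oriented graph has an induced cherry rooted at $s$ if and only if it has
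two diverging induced directed paths starting at $s$ whose last vertices
are equal or adjacent.
\end{lemma}

\begin{proof}
Given an induced cherry, name its $(u,v)$-paths $Q$ and $R$ so that $R$ has
length at least~$2$. Then $W\cup Q$ and $W\cup(R-v)$ are as required.

Conversely, take two such paths. Let $W$ be their longest common initial
segment and $u$ its last vertex. After $u$ the paths continue as
$p_1p_2\dots$ and $q_1q_2\dots$, where $p_1\ne q_1$. Choose $p_i$ and $q_j$
equal or adjacent with $i+j$ minimum. They are not equal, since otherwise
one of $i,j$ exceeds $1$ and could be decreased. Hence $p_1\dots p_i$ and
$q_1\dots q_j$ are disjoint and joined by exactly one arc, say $p_iq_j$.
As the given paths are induced, $W$, $up_1\dots p_iq_j$ and $uq_1\dots q_j$
form an induced cherry.
\end{proof}

\begin{theorem}\label{cherry}
In an oriented graph of order $n$, one can decide in time $O(n^2)$ whether
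a given vertex $s$ is the root of an induced cherry. Consequently
$\Pi'_{TT_3}$ can be solved in time $O(n^3)$.
\end{theorem}

\begin{proof}
List the induced directed paths starting at $s$, beginning with the trivial
one and obtaining each further path by adding a vertex to an earlier one.
Stop when the list is complete or has $n+1$ entries. In the latter case two
entries end at the same vertex. They necessarily diverge, so the answer is
yes by Lemma~\ref{diverge}. Otherwise, test all pairs of entries for the
condition of that lemma.

For the running time, store two Boolean arrays with each entry $P$. The
first marks the vertices that lie on $P$ or have a neighbour on $P$ other
than its last vertex. The extensions of $P$ are then given by the unmarked
out-neighbours of its last vertex. The second array marks the entries that
are initial segments of $P$. Both arrays are computed in time $O(n)$ from
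those of the entry that $P$ extends. With an adjacency matrix, each entry
thus costs $O(n)$ and each pair $O(1)$.
\end{proof}

\section{NP-completeness for tournaments in oriented graphs}\label{sec:tour}

A \emph{tiling} of an oriented graph is a partition of its arcs into
\emph{tiles}, each a single arc or an arbitrarily oriented triangle, such
that every vertex is in at most two tiles. The underlying graph is then the
line graph of a graph of maximum degree at most three. These line graphs
are a known basic class of graphs with no induced subdivision of
$K_4$~\cite{LMT}. A gadget with a tiling therefore leaves no room for an
unwanted subdivided tournament, whatever the directions of its arcs.

\subsection{Induced directed paths in tiled oriented graphs}

The next lemma strengthens \cite[Lemma~7]{BHT}. As there, directed
triangles keep an induced path on its course. The difference is that the
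paths for opposite literals cross at a vertex, which makes a tiling
possible.

\begin{lemma}\label{tiled}
From an instance $\mathcal I$ of 3-SAT one can construct in polynomial time
an oriented graph $H$ with distinct vertices $s,t$ such that
\begin{itemize}
\item[(i)] $H$ has a tiling in which each of $s,t$ is in just one tile;
\item[(ii)] $H$ has an induced directed $(s,t)$-path if and only if
$\mathcal I$ is satisfiable.
\end{itemize}
\end{lemma}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={inner sep=2pt}]
\node (c) at (0,1) {$c_j$};
\node (u) at (1.1,0.25) {$u_j$};
\node (f1) at (1.1,1.75) {$f_1$};
\node (f2) at (2.2,0.8) {$f_2$};
\node (f3) at (2.2,-0.3) {$f_3$};
\node (g2) at (4,0.8) {$g_2$};
\node (g3) at (4,-0.3) {$g_3$};
\node (g1) at (5.1,1.75) {$g_1$};
\node (w) at (5.1,0.25) {$w_j$};
\node (d) at (6.4,1) {$c_{j+1}$};
\node (x) at (9.5,0.75) {$x$};
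\node (p) at (8.3,1.6) {$p$};
\node (pp) at (10.7,-0.1) {$p'$};
\node (q) at (10.7,1.6) {$q$};
\node (qq) at (8.3,-0.1) {$q'$};
\foreach \tail/\head in {c/f1,c/u,f1/u,u/f2,u/f3,f2/f3,g2/g3,g2/w,g3/w,
  w/g1,w/d,g1/d,p/x,x/pp,q/x,x/qq,pp/q,qq/p}
  \draw[->] (\tail) -- (\head);
\foreach \tail/\head in {f1/g1,f2/g2,f3/g3}
  \draw[->,dashed] (\tail) -- (\head);
\end{tikzpicture}
\caption{A clause with its three tracks dashed (left), and a crossing
(right).}\label{fig}
\end{figure}

\begin{proof}
For each of the $3m$ occurrences of a literal, take a directed path, its
\emph{track}. The track consists of a first vertex, then a separate segment
of three vertices for each occurrence of the opposite literal, and then a
last vertex. For any two occurrences of opposite literals, take the two
segments that their tracks reserve for one another and identify the middle
vertices. The segments now read $pxp'$ and $qxq'$. Add the arcs $p'q$ and
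$q'p$. This \emph{crossing} consists of the two directed triangles $xp'qx$
and $xq'px$; see Figure~\ref{fig}.

Write $[\alpha,\beta,\gamma]$ for the triangle with arcs $\alpha\beta$,
$\alpha\gamma$, $\beta\gamma$. Add vertices $s=c_1,c_2,\dots,c_{m+1}=t$.
For each clause $C_j$, with tracks $P_i$ from $f_i$ to $g_i$ ($i=1,2,3$),
add two vertices $u_j,w_j$ and the triangles
\[
[c_j,f_1,u_j],\qquad [u_j,f_2,f_3],\qquad
[g_2,g_3,w_j],\qquad [w_j,g_1,c_{j+1}].
\]
This defines $H$. Its tiles are all the triangles just named, together with
the track arcs outside crossings, taken singly. Each of $s,t$ is in one
tile. Every other vertex is in two triangular tiles, or in one triangular
tile and one single arc. This proves~(i).

Suppose that $\mathcal I$ is satisfiable, and choose a literal in each
clause with no two opposite. Their tracks are disjoint. Go from $c_j$ to
$c_{j+1}$ along whichever of
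\[
c_jP_1c_{j+1},\qquad c_ju_jP_2w_jc_{j+1},\qquad c_ju_jP_3w_jc_{j+1}
\]
contains the chosen track. The resulting directed $(s,t)$-path meets each
tile in at most one vertex or in exactly two consecutive vertices. Hence it
is induced.

Conversely, let $R$ be an induced directed $(s,t)$-path. Once $R$ takes the
first arc of a track, it follows that track to the end. Indeed, suppose it
arrives at a segment $pxp'$, crossed by $qxq'$. From $p$ it can only go
to~$x$. From $x$ it goes to $p'$, as otherwise $q'p$ would be a chord. From
$p'$ it cannot go to $q$, whose only out-neighbour $x$ is already used, so
it continues along the track.

The only arcs leaving $\{c_j,u_j,f_1,f_2,f_3\}$ are the first arcs of the
tracks of $C_j$, and all arcs leaving $\{g_1,g_2,g_3,w_j\}$ end at
$c_{j+1}$. So $R$ contains a whole track of each of $C_1,\dots,C_m$ in
turn. No two of these tracks cross, since $R$ enters each vertex at most
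once. Thus no two of their literals are opposite, and $\mathcal I$ is
satisfiable.
\end{proof}

\subsection{Induced subdivisions of arbitrary tournaments}

We attach the gadget by two arcs and use connectivity to locate the branch
vertices, as is done for $TT_k$ in \cite[Theorem~25]{BHT}. The tiling takes
over the role of the degree bounds used there.

\begin{theorem}\label{tour}
The problem $\Pi'_T$ is NP-complete for every tournament $T$ of order
$k\ge4$.
\end{theorem}

\begin{proof}
Given an instance $\mathcal I$ of 3-SAT, take $H,s,t$ from
Lemma~\ref{tiled}. Form an oriented graph $G$ from the disjoint union of
$T$ and $H$ by deleting an arc $ab$ of $T$ and adding $as$ and $tb$. Regard
these two arcs as tiles too. Then each arc with an end in $H$ is in exactly
one tile, and each vertex of $H$ is in at most two tiles.

If $\mathcal I$ is satisfiable, then $V(T)$ and the vertices of an induced
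directed $(s,t)$-path of $H$ together induce a $T$-subdivision.

Conversely, let $S$ be an induced $T$-subdivision in $G$. Since $k\ge4$,
any two branch vertices are joined by three edge-disjoint paths in the
underlying graph of $S$. Only two arcs join $V(T)$ and $V(H)$, so the
branch vertices are all in $V(T)$ or all in $V(H)$.

Suppose they are in $V(H)$, and let $B$ be a set of four of them. For
$v\in B$, consider the three arcs at $v$ that lie on the subdivided arcs
between $v$ and the rest of $B$. Two of them are in the same tile, which
must be a triangle. This triangle lies in $S$, because $S$ is induced.
Every cycle in the underlying graph of $S$ has at least three branch
vertices, so the vertices of the triangle are branch vertices, and hence
belong to $B$. Thus $B$ is covered by triangular tiles contained in $B$.
This takes at least two tiles. But two triangles within a set of four
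vertices share an arc, a contradiction.

So the branch vertices are exactly the vertices of $T$. The vertex $a$ has
degree $k-1$ in both $G$ and $S$, so $S$ contains $as$. The subdivided arc
that begins with $as$ ends in $V(T)$, and it can leave $H$ only by $tb$.
Its interior is an induced directed $(s,t)$-path of $H$, so $\mathcal I$ is
satisfiable.
\end{proof}

\begin{corollary}
For a tournament $T$, the problem $\Pi'_T$ is polynomial-time solvable if
$T$ has at most three vertices, and NP-complete otherwise.
\end{corollary}

\begin{proof}
Proposition~\ref{easy} and Theorems~\ref{cherry} and~\ref{tour} leave only
the directed triangle. For it, as observed in~\cite{BHT}, one tests whether
the input has a directed cycle, since a shortest one is induced.
\end{proof}

\section{Remarks and open questions}\label{sec:remarks}

Bang-Jensen, Havet and Trotignon conjectured that Theorem~\ref{main}
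extends to all digraphs $D$, provided that one component in the polynomial
case is allowed to be a $2$-cycle \cite[Conjecture~14]{BHT}. We do not
prove this. When $D$ has a $2$-cycle, a $D$-subdivision may contain two
conflicting vertices, and $(*)$ no longer applies. Here is a small case
that we cannot decide.

\begin{problem}
Let $D$ be a directed triangle together with the reverse of one of its
arcs. Is $\Pi_D$ NP-complete?
\end{problem}

The proof of Theorem~\ref{tour} rests on two properties of $T$: its
underlying graph is $3$-edge-connected, and its branch vertices do not fit
into a tiled gadget. The second property can fail when the first holds, as
it may for orientations of the triangular prism, which have tilings
themselves.

\begin{problem}
Is $\Pi'_D$ NP-complete for every oriented graph $D$ of order at least $4$
whose underlying graph is $3$-edge-connected?
\end{problem}

\end{document}
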